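# On the range of validity of the one-particle description of correlations of hard spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a chaotic initial state of hard spheres, we ask when the one-particle function at a given time determines all correlations at that time. Earlier work gives the correlation functional of order $s$ when the mean number of particles is below $e^{-(3s+2)}$. We prove that the functionals of all orders exist and are Lipschitz continuous when the mean number is below $1/3$. This is the largest constant valid in every dimension, and in three dimensions Lipschitz continuity already fails at $2/5$. We also construct two chaotic states, with mean number arbitrarily close to $1$, which have the same one-particle function at a given time but different correlations and different futures.

## 1. Introduction

The derivation of kinetic equations from hard-sphere dynamics has advanced considerably since Lanford's theorem [6]. Correlations have been described by cluster expansions [7], the Boltzmann equation has been derived on long time intervals [8], and its fluctuations have been treated on such intervals [9]. These results are asymptotic statements about the Boltzmann–Grad limit.

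A different question goes back to Bogolyubov [4]: at a fixed diameter, is the state an exact functional of the current one-particle function? Gerasimenko and Gapyak answered it for small chaotic data by means of kinetic cluster expansions [2]. In [1] they formulated the answer in terms of correlation functionals $G_s(t\mid G_1(t))$ and the generalized Enskog equation; see also [3]. Their convergence condition for the functional of order $s$ is

$$\|G_1(t)\|_{L^1}<e^{-(3s+2)}. \tag{1}$$

The left-hand side is the mean number of particles. For $s=2$ the bound is about $3.4\cdot10^{-4}$, and no nonzero state satisfies (1) for all $s$. We know of no earlier result on whether a restriction of this kind is necessary.

In this paper we replace (1) by a condition independent of $s$ and show that it is close to the best possible.

- If the mean number is below $1/3$, all correlations are Lipschitz functionals of $G_1(t)$, uniformly in time and in the diameter. Their power series converge below $1/10$ (Theorem 1).
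- The threshold for Lipschitz continuity of $G_2(t\mid\cdot)$ lies in $[1/3,2/5]$ in every dimension $d\ge2$, and tends to $1/3$ as $d\to\infty$ (Theorem 2).
- For any bound larger than $1$ on the mean number, the functional $G_2(t\mid\cdot)$ does not exist, and $G_1(t)$ does not determine its own future (Theorem 3).

We use the fact that a chaotic state of small mass is a probability measure. It is Shearer's point process [10], constructed in the continuum by Hofer-Temmel [11]. Our differentiation formula for this process is an analogue of the Margulis–Russo formula. Loss of invertibility of a reduced dynamics is a familiar obstruction to time-local equations for open quantum systems [12], and related uniqueness questions arise in dynamical density functional theory [13].

## 2. Dynamics of finitely many hard spheres

### 2.1. Chaotic states and correlation functions

Consider spheres of unit mass and diameter $\sigma$ in $\mathbb R^d$, $d\ge2$, with phase coordinates $x=(q,p)$. Let $\chi_n$ be the indicator of the allowed configurations of $n$ spheres. We write $\|\cdot\|$ for $L^1$ norms and $\langle f,\varphi\rangle=\int f\varphi$.

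The hard-sphere flow is defined almost everywhere and preserves Lebesgue measure [5]. It induces isometric groups $S_n^*(t)$ on integrable functions supported on allowed configurations.

As in [1, 2], the chaotic state generated by $f\in L^1(\mathbb R^{2d})$ has the reduced distribution functions $F_s^0=f^{\otimes s}\chi_s$. The corresponding solution of the BBGKY hierarchy is

$$F_s(t;f)=\sum_{n\ge0}\sum_{k=0}^n\frac{(-1)^{n-k}}{k!\,(n-k)!}\int S^*_{s+k}(t)\big(f^{\otimes(s+n)}\chi_{s+n}\big)\,dx_{s+1}\cdots dx_{s+n}, \tag{2}$$

where $S^*_{s+k}$ acts on the first $s+k$ variables. This is the cumulant series of [1, 2]. Indeed, the groups acting only on integrated variables drop out, and the sum of $(-1)^{|P|}|P|!$ over the partitions $P$ of an $l$-element set equals $(-1)^l$.

The reduced correlation functions $G_s(t;f)$ are the cumulants of the $F_s(t;f)$. For example, $G_1=F_1$ and $G_2=F_2-F_1\otimes F_1$.

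The $n$th term of (2) is given by an $(s+n)$-linear map of norm at most $2^n/n!$. Hence $F_s$ and $G_s$ are entire functions of $f$. They are bounded and Lipschitz on every ball, uniformly in $t$ and $\sigma$.

### 2.2. Mean values

Let $U$ be a function of finite allowed configurations $\omega$, bounded by a polynomial in the number of particles $|\omega|$. Put

$$\mathbb E_fU=\sum_{n\ge0}\frac1{n!}\int f^{\otimes n}\chi_n\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}\,U(x_I)\,dx_1\cdots dx_n. \tag{3}$$

Then $\mathbb E_f1=1$ and $\mathbb E_f|\omega|=\int f$. Comparison with (2) shows that $\langle F_s(t;f),\varphi\rangle=\mathbb E_fU$ when $U$ is the sum of $\varphi$ over ordered $s$-tuples of distinct particles at time $t$.

Denote by $f^{x_1,\dots,x_n}$ the restriction of $f$ to the states that overlap none of $x_1,\dots,x_n$. Rearranging (3) gives

$$\mathbb E_fU=\sum_{n\ge0}\frac1{n!}\int D_nU,\qquad D_n=f^{\otimes n}\chi_n\,Z(f^{x_1,\dots,x_n}),\qquad Z(f)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int f^{\otimes k}\chi_k. \tag{4}$$

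Differentiating (3) term by term gives

$$\frac{d}{d\theta}\Big|_{\theta=0}\mathbb E_{f+\theta h}U=\int h(x)\,\mathbb E_{f^x}\big[U(\omega\cup x)-U(\omega)\big]\,dx. \tag{5}$$

We call the state *physical* if all $D_n\ge0$, so that $\mathbb E_f$ is a probabilistic expectation. Let $\mathcal P_m=\{f\ge0:\|f\|\le m\}$. The following is an elementary case of the positivity results of [10, 11].

**Lemma 1.** *Every $f\in\mathcal P_1$ generates a physical state.*

*Proof.* The partial sums of $Z$ satisfy $Z_0=1$ and

$$Z_{k+1}(f)=1-\int_0^1d\theta\int f(x)\,Z_k(\theta f^x)\,dx.$$

By induction $0\le Z_k\le1$ on $\mathcal P_1$. Now use (4). ∎

To remove the free motion, put $\Psi_t(f)(q,p)=G_1(t;f)(q+tp,p)$. Then

$$\langle\Psi_t(f),\varphi\rangle=\mathbb E_fU_\varphi,\qquad U_\varphi(\omega)=\sum_i\varphi\big(q_i(t)-tp_i(t),\,p_i(t)\big). \tag{6}$$

Note that $U_\varphi(\{x\})=\varphi(x)$ and $\int\Psi_t(f)=\int f$.

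### 2.3. Two-particle collisions

For $t>0$, let $K_t(x,y)=1$ if the spheres $x,y$ do not overlap initially and, evolving alone, collide during $(0,t)$. Otherwise let $K_t(x,y)=0$. We write $K_th(x)=\int K_t(x,y)h(y)\,dy$.

Suppose $x=(q,p)$ and $y=(\tilde q,\tilde p)$ collide at time $\tau_*$, with unit normal $n$ pointing from $x$ to $y$. Their outgoing states, transported freely back to time zero, are

$$x'=(q+\tau_*wn,\;p-wn),\qquad y'=(\tilde q-\tau_*wn,\;\tilde p+wn),\qquad w=(p-\tilde p)\cdot n. \tag{7}$$

Define a symmetric bilinear map on $L^1$, of norm at most $4$, by

$$\langle Q(f,g),\varphi\rangle=\iint f(x)g(y)K_t(x,y)\big[\varphi(x')+\varphi(y')-\varphi(x)-\varphi(y)\big]\,dx\,dy. \tag{8}$$

A *cell* is a set of states any two of which overlap. If $f$ is supported in the union of two cells, then $f^{\otimes3}\chi_3=0$, and (3) reduces to

$$\Psi_t(f)=f+\tfrac12Q(f,f). \tag{9}$$

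## 3. On the description of correlations by a one-particle function

Condition (1) comes from estimating a series term by term. Positivity of the state allows us to estimate the sum of the series directly.

**Theorem 1.** *Let $d\ge2$, $\sigma>0$ and $t\in\mathbb R$.*

*(a) If $m<1/3$ and $f,g\in\mathcal P_m$, then*

$$\|f-g\|\le\frac{1+m}{1-3m}\,\|G_1(t;f)-G_1(t;g)\|. \tag{10}$$

*Consequently, for all $s\ge1$ and $t'\in\mathbb R$, the function $G_s(t';f)$ is a Lipschitz functional of $G_1(t;f)$ on $\mathcal P_m$. The Lipschitz constant depends only on $s$ and $m$.*

*(b) Let $f\ge0$, $0<m=\|f\|<1/3$ and $F=\Psi_t(f)$. Put $\Pi u=m\,u_+/\|u_+\|$. The iteration*

$$f_0=F,\qquad f_{k+1}=\Pi\big(f_k+F-\Psi_t(f_k)\big)$$

*satisfies $\|f_k-f\|\le2m(3m)^k$.*

*(c) For every $s$, the functional $G_s(t\mid G_1)$ is given for $\|G_1\|<1/10$ by a power series in $G_1$ that converges in $L^1$.*

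*Proof.* (a) Let $|\varphi|\le1$, $U=U_\varphi$ and $f\in\mathcal P_1$. Define

$$u_f(x)=\mathbb E_{f^x}\big[U(\omega\cup x)-\varphi(x)\big]+\big(\mathbb E_fU-\mathbb E_{f^x}U\big).$$

The expression under the first expectation vanishes for $\omega=\emptyset$. Otherwise its modulus is at most $|\omega|+2\le3|\omega|$. By Lemma 1, the first term is therefore bounded by $3\|f^x\|$.

On $\mathcal P_1$ the expectation in (5) is bounded by the mean of $2|\omega|+1$, hence by $3$. Integrating (5) along the segment from $f^x$ to $f$, we bound the second term by $3(\|f\|-\|f^x\|)$. Thus

$$|u_f|\le3\|f\|.$$

Let $h=f-g$ and $f_\theta=g+\theta h$. Formulas (5) and (6) give

$$\langle\Psi_t(f)-\Psi_t(g)-h,\varphi\rangle=\int_0^1\Big(\langle h,u_{f_\theta}\rangle-\mathbb E_{f_\theta}U\int h\Big)\,d\theta.$$

Taking the supremum over $\varphi$, we obtain for $f,g\in\mathcal P_m$

$$\|\Psi_t(f)-\Psi_t(g)-(f-g)\|\le3m\|f-g\|+m\Big|\int(f-g)\Big|. \tag{11}$$

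Since $\int(f-g)=\int(\Psi_t(f)-\Psi_t(g))$, this proves (10). The last assertion of (a) follows from the Lipschitz bounds of Section 2.1.

(b) If $\int u=m$, then $\Pi u\le u_+$, and so

$$\|\Pi u-f\|=2\int(\Pi u-f)_+\le2\int(u-f)_+=\|u-f\|.$$

All the $f_k$ are nonnegative and have mass $m$. Hence (11) gives $\|f_{k+1}-f\|\le3m\|f_k-f\|$.

(c) Work in the complex space $L^1$, on the ball of radius $r=1/6$. By (2), the map $\Psi_t-\mathrm{Id}$ is bounded there by $r(e^{2r}-1)$. Its Lipschitz constant is at most $(1+2r)e^{2r}-1<0.87$.

Since $r(2-e^{2r})>1/10$, the map $f\mapsto F+f-\Psi_t(f)$ is a contraction of this ball whenever $\|F\|<1/10$. Its fixed point is a uniform limit of holomorphic functions of $F$, so it is bounded and holomorphic in $F$. The same holds for its composition with $G_s(t;\cdot)$. Cauchy's estimates give convergence of the Taylor series on $\|F\|<1/10$. ∎

The kinetic cluster expansions of [2] compute, order by order, the Taylor series of the functionals $F_s(t\mid F_1)$, and the proof of (c) applies to these as well. Inserting $G_2(t\mid G_1(t))$ into the first equation of the hierarchy gives the generalized Enskog equation. By (a), this equation is closed for all times whenever the mean number is below $1/3$.

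## 4. On the loss of stability of the correlation functionals

Let $m_*(d)$ be the supremum of those $m\in(0,1)$ for which there is a constant $C$ with

$$\|G_2(t;f)-G_2(t;g)\|\le C\,\|G_1(t;f)-G_1(t;g)\|\qquad\text{for all }f,g\in\mathcal P_m. \tag{12}$$

By scaling, $m_*(d)$ depends neither on $\sigma$ nor on $t>0$.

**Theorem 2.** *For every $d\ge2$ we have $1/3\le m_*(d)\le2/5$, and (12) fails for $m=2/5$. Moreover, $m_*(d)\to1/3$ as $d\to\infty$.*

The lower bound is Theorem 1. The upper bounds come from a branching process of collisions.

Let $\Sigma$ be an open subset, of diameter less than $1$, of the unit sphere of a subspace of dimension at least two. Let $\mu$ be the uniform probability on $\Sigma$, and fix $n_0\in\Sigma$. On functions of the direction of $p$, define

$$(\mathcal T\psi)(p)=\int_{p\cdot n>0}\Big[\psi\big((p\cdot n)n\big)+\psi\big(p-(p\cdot n)n\big)\Big]\,\mu(dn),\qquad g_r=(\mathcal T^r1)(n_0). \tag{13}$$

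**Proposition 1.** *If (12) holds for some $m<1$, then $\sum_rg_r\big(\frac m{1-m}\big)^r<\infty$.*

**Lemma 2.** *(i) In every dimension $d\ge2$, one can choose $\Sigma$ and $n_0$ so that $g_r\ge(3/2)^r$ for all $r$.*

*(ii) For each integer $l\ge3$ and all sufficiently large $d$, one can choose them so that $g_{lr}\ge2^{(l-2)r}$ for all $r$.*

Lemma 2 is proved in the Appendix. With Proposition 1, it shows that (12) forces $m/(1-m)<2/3$ in every dimension. For large $d$ it forces $m/(1-m)<2^{-1+2/l}$. Theorem 2 follows, and it remains to prove the proposition.

### 4.1. A uniform resolvent bound

Assume (12). Let $\nu$ be a probability density supported in a cell, let $0<b<m$, and put $J=-Q(\nu,\cdot)$. By (5), the derivatives of $\Psi_t$ and $F_2(t;\cdot)$ at $b\nu$ in the direction $h$ are

$$L_bh=h-bJh,\qquad \delta F_2=b\,S_2^*(t)\big((h\otimes\nu+\nu\otimes h)\chi_2\big).$$

The two summands in $\delta F_2$ have disjoint supports, because $\nu$ is supported in a cell. Hence

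$$\|\delta F_2\|\ge2b\int|h|\,K_t\nu\ge\tfrac12\,b\|Jh\|.$$

Apply (12) to $b\nu+\theta h_+$ and $b\nu+\theta h_-$, and let $\theta\downarrow0$. This gives $\|\delta F_2\|\le(C+2)\|L_bh\|$. Therefore

$$\|h\|\le C_1\|L_bh\|,\qquad C_1=2C+5.$$

Since $L_0=I$, the method of continuity shows that $L_b$ is invertible for all $b\in[0,m)$. As $\|J\|\le4$, a Neumann series then gives

$$\|(I-bJ)^{-1}\|\le2C_1\quad\text{on}\quad\Omega=\Big\{b\in\mathbb C:\operatorname{dist}(b,[0,m])<\frac1{16C_1}\Big\}. \tag{14}$$

Neither the bound nor the convex domain $\Omega$ depends on $\nu$.

### 4.2. Branches of collisions

Let $u$ be a probability density. By (8), $\langle J^ju,\varphi\rangle$ is the mean of a sum over at most $4^j$ branches. A branch starts from a state with law $u$ and meets $j$ independent partners with law $\nu$.

When a branch in the state $z$ meets the partner $y$, it is discarded if $K_t(z,y)=0$. Otherwise it continues with $z$ or $y$, keeping its sign, or with $z'$ or $y'$, reversing its sign. Its contribution is its sign times the value of $\varphi$ at its last state.

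We first examine point configurations. Take independent $n_1,n_2,\dots$ with law $\mu$, and partners at rest, $y_i=(\sigma n_i,0)$. These partners lie in one cell. The initial state is $x_0=(-Vtn_0/2,\,Vn_0)$.

Consider only branches whose partners have distinct indices. A branch that passes to a partner is discarded at the next step or ends at rest. For the other branches we regard trajectories as full straight lines, whose geometry does not depend on $V$. Call a moving state *radial* if its line passes through the origin. The following three properties hold almost surely.

**(A) All encounters are nondegenerate.** For a fixed line, the squared distance from $\sigma n$ is an analytic function of $n$ that is not identically $\sigma^2$. Thus the line misses the sphere $|q-\sigma n|=\sigma$ or crosses it transversally. It also avoids the points $\sigma n$ and $2\sigma n$. In particular, both outgoing velocities are nonzero.

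**(B) Radial states follow (13).** The origin lies on the sphere $|q-\sigma n|=\sigma$, so a radial state hits every partner. If $p\cdot n>0$, its centre is at the origin at contact. Both outgoing states are then radial, with the velocities appearing in (13).

In every other collision, the centre of the incoming particle at contact is a point $c\ne0$ of that sphere. The line of $z'$ is tangent to the sphere at $c$, so it misses the origin. The line of $y'$ passes through $c$ and $\sigma n$, so it misses the origin because $c\ne2\sigma n$. Thus a branch that ceases to be radial never becomes radial again.

**(C) A radial end state determines the sign of its branch.** After $r$ sign reversals the velocity is $VP_r\cdots P_1n_0$. Here each $P_i$ is the orthogonal projection onto the line of one of the normals or onto its orthogonal complement, and the normals are distinct.

Of two such products with different lengths, the longer contains a normal $n$ absent from the shorter. As a function of $n$, the longer has the form $(v\cdot n)An$ or $Av-(v\cdot n)An$. If it equals a fixed vector on a set of positive measure, then $(v\cdot n)An$ is constant by analyticity. Taking $n\perp v$ shows that this constant is zero. Then $A=0$ or $v=0$, and the velocity vanishes, contrary to (A). Thus different values of $r$ give different velocities.

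Let $W_j(n_1,\dots,n_j)$ be the number of branches of length $j$ that end in a radial state. By (B), its expectation is

$$c_j=\sum_{r=0}^j\binom jr g_r. \tag{15}$$

By the strong law for $U$-statistics [14], the average of $W_j$ over distinct indices in $\{1,\dots,k\}$ tends almost surely to $c_j$ as $k\to\infty$. Fix a realization for which these limits and (A)–(C) hold.

### 4.3. Passage to integrable data

For given $k$ there are finitely many branches with distinct partners among $y_1,\dots,y_k$. All their collision times are $t/2+O(1/V)$. Choose $V$ so large that these times lie in $(0,t)$.

By (C) there is a continuous function $\varphi_k$, with $|\varphi_k|\le1$, that equals the sign of the branch at each radial end state and vanishes at all other end states.

Replace $x_0$ by a narrow probability density $u_k$. Replace $k^{-1}\sum_{i\le k}\delta_{y_i}$ by a density $\nu_k$ obtained by spreading each atom slightly, so that $\nu_k$ is still supported in a cell. By (A), each of the branches above depends continuously on the data. Tuples with a repeated index contribute at most $4^jj^2/k$. If the spreading is small enough for each $k$, the corresponding operators $J_k$ therefore satisfy

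$$\lim_{k\to\infty}\langle J_k^ju_k,\varphi_k\rangle=c_j\qquad\text{for every }j.$$

By (14), the holomorphic functions $b\mapsto\langle(I-bJ_k)^{-1}u_k,\varphi_k\rangle$ are uniformly bounded on $\Omega$. By Montel's theorem, a subsequence converges to a holomorphic function on $\Omega$ with Taylor series $\sum c_jb^j$.

Pringsheim's theorem states that a power series with nonnegative coefficients and finite radius of convergence $R$ is singular at $b=R$. Hence here $R>m$. By (15),

$$\sum_rg_r\,\frac{m^r}{(1-m)^{r+1}}=\sum_jc_jm^j<\infty.$$

This proves Proposition 1. ∎

## 5. On the non-existence of the correlation functionals

**Theorem 3.** *Let $d\ge2$ and $\sigma,t,\delta>0$. There are compactly supported $f,g\in\mathcal P_{1+\delta}$, generating physical states with at most two particles, such that*

$$G_1(t;f)=G_1(t;g),\qquad G_2(t;f)\ne G_2(t;g),\qquad G_1(10t;f)\ne G_1(10t;g).$$

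To see the mechanism, take two cells that are occupied independently with probability $\alpha$, and whose occupants are certain to collide. The unscattered mass from each cell is $\alpha(1-\alpha)$, which has a fold at $\alpha=1/2$. The main task is to match the scattered part exactly as well.

By scaling we take $\sigma=t=1$. We write $K=K_1$ and $q=(q^1,q^\perp)$, and $e_1$ is the first basis vector.

### 5.1. An invariant pair of cells

For small $\varepsilon>0$ let

$$\mathcal A=\{-\varepsilon^2<q^1<0,\ \ |q^\perp|<\varepsilon,\ \ |p-3\varepsilon^2e_1|<\varepsilon^4\}.$$

Let $\mathcal B$ be its image under the reflection $(q^1,p^1)\mapsto(1-q^1,-p^1)$. Denote the uniform probability densities on these sets by $f_A$ and $f_B$, and put $\nu=f_A+f_B$ and $\pi=K\nu$.

With the cone $\mathcal C=\{c:|c^\perp|\le3\varepsilon c^1\}$, define

$$\mathcal X_L=\{(q+\hat c,\,p-c):\ (q,p)\in\mathcal A,\ \ c,\hat c\in\mathcal C,\ \ \hat c^1\le c^1\le7\varepsilon^2\}.$$

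Let $\mathcal X_R$ be its mirror image and $\mathcal X=\mathcal X_L\cup\mathcal X_R$. Both $\mathcal X_L$ and $\mathcal X_R$ are cells, and $0\le\pi\le1$ on $\mathcal X$.

For $x=(q,p)\in\mathcal X_L$ and $y=(\tilde q,\tilde p)\in\mathcal X_R$, introduce

$$\ell_x(\tau)=\frac{q^1+\tau p^1}{\varepsilon^2},\qquad r_y(\tau)=\frac{\tilde q^1+\tau\tilde p^1-1}{\varepsilon^2},\qquad \xi_x=\frac{q^\perp}\varepsilon,\qquad \xi_y=\frac{\tilde q^\perp}\varepsilon.$$

Transverse velocities in $\mathcal X$ are $O(\varepsilon^3)$, and $|\xi|\le1+O(\varepsilon^2)$. For $0\le\tau\le10$, the free trajectories therefore satisfy

$$\frac{|\tilde q(\tau)-q(\tau)|^2-1}{2\varepsilon^2}=r_y(\tau)-\ell_x(\tau)+\tfrac12|\xi_y-\xi_x|^2+O(\varepsilon^2). \tag{16}$$

A collision normal satisfies $|n^\perp|\le2\varepsilon+O(\varepsilon^3)$ and $n^1=1-O(\varepsilon^2)$, so it belongs to $\mathcal C$. By (7) and (16), a collision changes $\xi_x$ and $\xi_y$ by $O(\varepsilon^2)$, and

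$$\ell_{x'}=r_y+\tfrac12|\xi_y-\xi_x|^2+O(\varepsilon^2),\qquad r_{y'}=\ell_x-\tfrac12|\xi_y-\xi_x|^2+O(\varepsilon^2). \tag{17}$$

**Lemma 3.** *There is $c_0>0$ such that the following holds for all small $\varepsilon$.*

*(i) If $x,y\in\mathcal X$ and $K(x,y)=1$, then $x',y'\in\mathcal X$.*

*(ii) $K=1$ on $\mathcal A\times\mathcal B$.*

*(iii) If $x\in\mathcal X$, $y\in\mathcal A\cup\mathcal B$ and $K(x,y)=1$, then $\pi(x')=O(\varepsilon^2)$.*

*(iv) $\int\nu(y)K(x,y)\,\pi(y')\,dy\le1-c_0$ for all $x\in\mathcal X$.*

*Proof.* By symmetry assume $x\in\mathcal X_L$.

(i) Write $p=p_0-c$ and $\tilde p=\tilde p_0+\tilde c$, where $p_0,\tilde p_0$ are velocities from $\mathcal A,\mathcal B$ and $c,\tilde c\in\mathcal C$. The collision replaces $c$ by $c+wn$ and $\hat c$ by $\hat c+\tau_*wn$, with $\tau_*<1$. Since $\tilde c\cdot n\ge0$,

$$(c+wn)\cdot n=(p_0-\tilde p)\cdot n\le(p_0-\tilde p_0)\cdot n\le6\varepsilon^2+2\varepsilon^4.$$

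Both $c+wn$ and $n$ lie in $\mathcal C$, so $(c+wn)^1\le7\varepsilon^2$. Thus $x'\in\mathcal X_L$, and likewise $y'\in\mathcal X_R$.

(ii) The spheres do not overlap initially, and (16) is at most $-2+O(\varepsilon^2)$ at $\tau=1$.

(iii) For $z\in\mathcal B$, both $\ell_{x'}$ and $r_z$ have slope $-3+O(\varepsilon^2)$. Given $\xi_z$, a collision between $x'$ and $z$ therefore confines $r_z(0)$ to an interval of length $O(\varepsilon^2)$. Under $f_B$, the variable $r_z(0)$ is uniform on $(0,1)$ and independent of $\xi_z$.

(iv) Suppose first that $\ell_x(0)\ge1/32$. Every $y\in\mathcal B$ with $r_y(0)+\frac12|\xi_y-\xi_x|^2<1/64$ overlaps $x$ initially, so $K(x,y)=0$. Such $y$ have probability bounded below independently of $\varepsilon$.

Suppose next that $\ell_x(0)<1/32$. The states $y\in\mathcal B$ with $|\xi_y-\xi_x|\ge1/2$ have probability at least $1/2$. If such a $y$ collides with $x$, then $r_{y'}(0)\le-3/32+O(\varepsilon^2)$ by (17). Hence $y'$ initially overlaps every $z\in\mathcal A$ with $-\ell_z(0)+\frac12|\xi_y-\xi_z|^2<1/16$. These $z$ also have probability bounded below, so $\pi(y')$ is bounded away from $1$. ∎

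### 5.2. The linearized problem

Let $X$ be the space of reflection-symmetric functions in $L^1(\mathcal X)$. Let $Y\subset X$ consist of those supported in $\mathcal A\cup\mathcal B$. By Lemma 3(i), $Q$ maps $X\times X$ into $X$.

Put $\gamma=\alpha/(1-\alpha)$. Fix $0<\kappa<\min(\delta/4,1/100)$ so small that $\gamma^2(1-c_0)\le1-c_0/2$ for $|\alpha-1/2|\le\kappa$. All estimates below are uniform for $\alpha$ in this interval.

Let $\Gamma_1h$ and $\Gamma_2h$ be the terms of $Q(h,\nu)$ that contain $\varphi(x')$ and $\varphi(y')$ in (8). Set

$$D=1-\alpha\pi,\qquad M_i=\alpha\Gamma_iD^{-1},\qquad M=M_1+M_2,\qquad A=(I+M)D.$$

Then

$$h+\alpha Q(\nu,h)=Ah-\alpha\nu Kh. \tag{18}$$

Since $D\ge1-\alpha$, we have $\|M_iu\|\le\gamma\int\pi|u|$. Lemma 3(iii) and (iv) give

$$\|M_iM_1\|=O(\varepsilon^2),\qquad \|M_2^2\|\le\gamma^2(1-c_0)\le1-c_0/2.$$

Consequently $M^{2j+1}=MM_2^{2j}+O_j(\varepsilon^2)$. Choosing first $j$ large and then $\varepsilon$ small, we get $\|M^{2j+1}\|\le1/2$. Hence $I+M$ and $A$ have inverses bounded independently of $\varepsilon$.

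For $w\in Y$, Lemma 3(iii) applies to both outgoing states. Thus $\int\pi|Mw|$ and $\|M^2w\|$ are $O(\varepsilon^2)\|w\|$. Since $D=1-\alpha$ on $\mathcal A\cup\mathcal B$, it follows that

$$A^{-1}w=\frac w{1-\alpha}-D^{-1}Mw+O(\varepsilon^2)\|w\|. \tag{19}$$

Put $\psi=\nu/2$. By Lemma 3(ii) and symmetry, $\nu Kw=\psi\int w$. Using also $\|\nu Ku\|\le\int\pi|u|$, we obtain

$$\alpha\nu KA^{-1}w=\gamma\,\psi\int w+O(\varepsilon^2)\|w\|,\qquad w\in Y. \tag{20}$$

### 5.3. Two states with the same one-particle function

We look for the nonnegative functions

$$f_\pm=\alpha\nu+|h|\pm h,\qquad h\in X.$$

By (9) and (18), the equality $\Psi_1(f_+)=\Psi_1(f_-)$ is equivalent to

$$Ah=\alpha\nu Kh-Q(|h|,h). \tag{21}$$

Let $\eta>0$ be small, and let $w\in Y$ with $\|w\|\le2\eta$. The contraction principle gives a solution $h=H(w)$, of norm $O(\eta)$, of

$$Ah=w-Q(|h|,h).$$

Moreover, $H-A^{-1}$ vanishes at zero and has Lipschitz constant $O(\eta)$. By (20),

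$$\alpha\nu KH(w)=\gamma\,\psi\int w+E(w),$$

where $E$ takes values in $Y$, vanishes at zero and has Lipschitz constant $O(\varepsilon^2+\eta)$.

A second application of the contraction principle solves

$$w=\eta\psi+E(w)-\psi\int E(w)$$

in the ball $\|w\|\le2\eta$. The solution depends continuously on $\alpha$ and has $\int w=\eta$. It satisfies

$$\alpha\nu KH(w)-w=\psi\Big[(\gamma-1)\eta+\int E(w)\Big].$$

For small $\varepsilon$ and $\eta$, the bracket has opposite signs at $\alpha=1/2-\kappa$ and $\alpha=1/2+\kappa$. It therefore vanishes at some intermediate $\alpha$. For this $\alpha$, the function $h=H(w)$ solves (21), and by (19)

$$h=\frac{\eta\psi}{1-\alpha}-\eta D^{-1}M\psi+O\big((\varepsilon^2+\eta)\eta\big). \tag{22}$$

### 5.4. The two futures differ

We add a component that takes no part in collisions before time $1$. Let $f_E$ be uniform, with mass $\kappa$, on

$$\mathcal E=\{-21\varepsilon^2<q^1<-20\varepsilon^2,\ \ |q^\perp|<\varepsilon,\ \ |p|<\varepsilon^4\}.$$

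Put $f=f_++f_E$ and $g=f_-+f_E$. The set $\mathcal X_L\cup\mathcal E$ is a cell, and (16) also holds for $x\in\mathcal E$.

For $y\in\mathcal X_R$ and $\tau\le1$ we have $r_y(\tau)\ge-11$. So no state of $\mathcal E$ collides before time $1$, and

$$\Psi_1(f)=\Psi_1(f_+)+f_E=\Psi_1(f_-)+f_E=\Psi_1(g).$$

Both states are physical. For small $\eta$ their total mass is at most $1+4\kappa$, and each of the two cells has mass less than $1$. In (4) we therefore have $D_1,D_2\ge0$, $D_n=0$ for $n\ge3$, and $D_0\ge\alpha^2-4\kappa>0$.

Now consider time $10$. No collision up to that time has an outgoing state in $\mathcal E$. Indeed, the right-hand particle has $q^1$ near $1$, and by (7) a particle from $\mathcal X_L$ keeps $q^1>-\varepsilon^2$. A particle from $\mathcal E$ can be reached only by a partner that closes a gap of at least $12$ in (16), and it then leaves with $p^1<-\varepsilon^2$. Hence (9) gives

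$$\Psi_{10}(f)-\Psi_{10}(g)=-2f_E\,K_{10}h\qquad\text{on }\mathcal E.$$

By (16), every state of $\mathcal B$ collides with every state of $\mathcal E$ before time $10$. By (17), the part of $M\psi$ in $\mathcal X_R$ moves to the right and never meets $\mathcal E$. Thus (22) yields

$$K_{10}h=\frac\eta{2(1-\alpha)}+O\big((\varepsilon^2+\eta)\eta\big)>0\qquad\text{on }\mathcal E,$$

and so $G_1(10;f)\ne G_1(10;g)$.

Finally, a state with at most two particles is determined at time $1$ by $G_1$ and $G_2$. If the functions $G_2$ agreed at time $1$, the two futures would agree. Therefore $G_2(1;f)\ne G_2(1;g)$. This proves Theorem 3. ∎

## 6. Conclusion

The description of all correlations by the current one-particle function holds for every chaotic state with mean number below $1/3$, at all times and for all diameters. This replaces the order-dependent condition (1). No larger constant gives a Lipschitz description in every dimension, and in three dimensions the constant cannot be improved by a factor of more than $6/5$.

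Beyond mean number $1$ the obstruction is intrinsic to the dynamics. By Theorem 3, no resummation can produce a functional $G_2(t\mid G_1(t))$ valid for all physical chaotic states. Nor can any time-local kinetic equation, uniquely solvable from each starting time, describe them all. An exact closure for larger systems requires hypotheses beyond a bound on the $L^1$ norm.

Two values remain undetermined in three dimensions: the Lipschitz threshold, which lies in $[1/3,2/5]$, and the threshold for mere existence of the functionals, which lies in $[1/3,1]$.

## Appendix

We prove Lemma 2.

**(i)** Let $\Sigma$ be an arc of length $1/2$ of a great circle, parametrized proportionally to length by $n(a)$, $0<a<1$. Take $n_0=n(1/2)$.

The operator (13) produces only directions $n(a)$ and directions in the same plane orthogonal to some $n(a)$. For a direction $p$ of the second kind, the set $\{b:p\cdot n(b)>0\}$ is an interval adjacent to $0$ or to $1$. Denote its length by $\lambda$. Define $\psi$ on the two kinds of directions by

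$$\beta(a)=1+\tfrac12a(1-a),\qquad R(\lambda)=\tfrac13(2\lambda+\lambda^2),$$

respectively.

From $p=n(a)$ every $b$ is admissible. The second outgoing direction has $\lambda=1-b$ if $b<a$, and $\lambda=b$ if $b>a$. Hence

$$\mathcal T\psi(p)=\int_0^1\beta+\int_{1-a}^1R+\int_a^1R=\frac{55}{36}+a(1-a)\ge\frac32\,\beta(a).$$

From a direction of the second kind, the new interval is the part of the old one that lies beyond $b$. Using $\beta(b)=\beta(1-b)$, we get

$$\mathcal T\psi(p)=\int_0^\lambda(\beta+R)=\lambda+\frac7{12}\lambda^2-\frac1{18}\lambda^3\ge\lambda+\frac12\lambda^2=\frac32\,R(\lambda).$$

Thus $\mathcal T\psi\ge\frac32\psi$. Since $\psi$ attains its maximum at $n_0$, it follows that $g_r\ge(3/2)^r$.

**(ii)** Take $\Sigma=\{n\in\mathbb S^{d-1}:n\cdot e_1>9/10\}$, whose diameter is less than $1$, and $n_0=e_1$. As $d\to\infty$, $n\cdot e_1\to9/10$ in probability, while the direction of $n^\perp$ is uniformly distributed.

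For independent $n_1,\dots,n_l$ and $p\in\Sigma$, we therefore have, in probability and uniformly in $p$,

$$n_i\cdot n_j\to0.81\quad(i\ne j),\qquad p\cdot n_i-0.9\,p\cdot e_1\to0.$$

Suppose the scalar products of a velocity with all unused normals are close to a common value $a>0$. After one step of (13), the scalar products with the remaining normals are close to $0.81a$ for the first outgoing velocity and to $0.19a$ for the second.

Hence, for large $d$ and with probability at least $1/2$, all $2^l$ sequences of choices satisfy the positivity condition in (13) at each step. Half of them end with a velocity directed along $n_l\in\Sigma$. Thus

$$\mathcal T^l\mathbf 1_\Sigma\ge2^{l-2}\,\mathbf 1_\Sigma,$$

and iteration gives $g_{lr}\ge2^{(l-2)r}$. ∎
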